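# Morse theory of harmonic forms in a conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber, Katz and Levine, and in general Honda, showed that a closed Morse 1-form without local extrema has the same Morse numbers as a cohomologous form which is harmonic for some metric. We prove that in dimension $n\ge3$ the metric can be found in any prescribed conformal class. More precisely, the map which sends a metric of that class to its harmonic form is $(n-2)$-connected, as a map to the space of Morse forms without local extrema. Examples show that $n-2$ is optimal. We also prove that Calabi's criterion for harmonicity holds, up to isotopy, in every conformal class.

## Statement of results

**1. Introduction.** A nonzero harmonic 1-form has no zeros of index $0$ or $n$. Calabi [C] asked whether its nondegenerate zeros obey any further restriction. Farber, Katz and Levine [FKL] showed that they do not in a cohomology class of rank one: a closed Morse form in such a class, with no zeros of these two indices, has the same Morse numbers as a cohomologous harmonic form. Honda [H] removed the hypothesis on the rank.

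Both results rest on Calabi's topological characterization of the Morse forms which are harmonic for some metric. This characterization has been extended to degenerate zeros by Latschev [L] and Volkov [V], and to two-valued forms by Chen, He and Yan [CHY]. In all of these works the metric is manufactured from the form, and its conformal class is not controlled.

Here we fix the conformal class in advance, so that only one function remains free. The equation to be solved is then $\operatorname{div}(\sigma\omega)=0$ with $\sigma$ a positive scalar. For a fixed $\omega$ it is obstructed, even on a flat torus and in the absence of zeros; see Briane, Milton and Treibergs [BMT]. Scalar coefficients have been used to force the existence of a critical point [ABD] and to prescribe a nodal set [EPS]. Our problem requires control of all the zeros, including their absence.

We show that *fixing the conformal class imposes no restriction on the Morse theory of a harmonic form*. We also determine the exact range of dimensions in which this remains true for families of forms.

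The analytic part of the proof combines Nash's decomposition of a metric into rank one terms [N] with the classical theory of laminated conductors. That scalar conductivities approximate anisotropic ones in a weak sense goes back to Marino and Spagnolo [MS]. Weak approximation says nothing about zeros. The point here is that adding one Nash term is exactly the effect of one lamination, and that a lamination creates no zeros. The topological part changes critical values, as in [FKL] and [H], but does so in families.

Sections 3–4 recall Calabi's theorem and add parameters to it. Sections 5–7 contain the analysis and Sections 8–9 the topology. Theorems 1–3 are deduced in Sections 10–11, and the examples are in Section 12.

**2. The main results.** Throughout, $M$ is a closed connected manifold of dimension $n\ge3$, not necessarily orientable, and $g$ is an arbitrary Riemannian metric on $M$. A *Morse form* is a closed 1-form with nondegenerate zeros. A *center* is a zero of index $0$ or $n$.

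**Theorem 1.** *Let $\omega$ be a Morse form without centers. There is a metric conformal to $g$ whose harmonic representative of $[\omega]$ is joined to $\omega$ by a path of Morse forms in the class $[\omega]$. In particular, this harmonic form has as many zeros of each index as $\omega$.*

A path $\gamma$ is *positive* if $\omega(\dot\gamma)>0$ everywhere. A Morse form is *transitive* if any point which is not a zero can be joined to any other such point by a positive path. Two forms are *isotopic* if one is the pullback of the other by a diffeomorphism isotopic to the identity.

**Theorem 2.** *A Morse form is isotopic to a form which is harmonic for a metric conformal to $g$ if and only if it is transitive.*

Fix a nonzero class $\xi\in H^1(M;\mathbb R)$. We consider three spaces, with their $C^\infty$ topologies:

- $\mathcal F$, the Morse forms without centers in the class $\xi$;
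- $\mathcal T\subset\mathcal F$, the transitive ones;
- $\mathcal H$, the metrics conformal to $g$ whose harmonic representative of $\xi$ is a Morse form.

The *Hodge map* sends a metric to its harmonic representative of $\xi$. A map is *$m$-connected* if it is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$, for all base points.

**Theorem 3.** *The Hodge map is a weak homotopy equivalence $\mathcal H\to\mathcal T$. As a map $\mathcal H\to\mathcal F$ it is $(n-2)$-connected.*

Thus the metric in Theorem 1 is unique up to deformation within $\mathcal H$. One might hope that $\mathcal H\to\mathcal F$ is always a weak homotopy equivalence. This is false, and the range in Theorem 3 is optimal in every dimension.

**Theorem 4.** *Let $M$ be a connected sum of two closed $n$-manifolds which fiber over the circle. There is an integral class $\xi$ such that, for every $g$, the Hodge map $\mathcal H\to\mathcal F$ is not $(n-1)$-connected.*

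**Corollary.** (1) *The space of metrics conformal to $g$ whose harmonic representative of $\xi$ has no zeros is weakly homotopy equivalent to the space of closed forms in $\xi$ without zeros. In particular, if $M$ fibers over the circle, every conformal class contains a metric with a nowhere vanishing harmonic 1-form.*

(2) *If $\pi_1(M)=\mathbb Z$ and $n\ge6$, every conformal class contains a metric whose harmonic representative of $\xi$ is a Morse form for which all the Novikov inequalities are equalities.*

Part (1) follows from Theorem 3, since forms without zeros are transitive (by [C], or by Lemma 3 below with $h=0$). For (2), apply Theorem 1 to the form without centers realizing these equalities, which is supplied by [F]; see the Corollary in [FKL].

## Calabi's theorem

**3.** We identify vectors with covectors, and take divergences, by means of $g$. A *conductivity* is a smooth field $A$ of positive definite symmetric endomorphisms of $TM$. A metric $g'$ determines the conductivity
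$$A=\frac{d\mathrm{vol}_{g'}}{d\mathrm{vol}_g}\,(g')^{-1}.$$
Since $\det A=(\det g')^{(n-2)/2}$ and $n\ge3$, this is a bijection between metrics and conductivities. The metrics conformal to $g$ correspond to the *scalar* conductivities. A closed form $\omega$ is harmonic if and only if
$$\operatorname{div}(A\omega)=0 .$$
In particular, the conductivities for which a given form is harmonic make up a convex set.

We write $\omega_A$ for the harmonic representative of $\xi$; it depends smoothly on $A$. Let $\mathcal A$ be the open set of conductivities for which $\omega_A$ is a Morse form. Then $\mathcal H$ is the set of scalar elements of $\mathcal A$.

**Theorem** ([C]; see also [FKL, §3]). *For a Morse form $\omega$ the following are equivalent: (a) $\omega$ is transitive; (b) every point which is not a zero lies on a closed positive path; (c) $\omega$ is harmonic for some metric.*

The theorem is usually stated for oriented manifolds. The general case follows by passing to the orientation cover: (b) lifts, (a) descends, and a conductivity can be averaged over the deck involution.

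**4.** We use the Morse lemma with parameters in the following form.

**Lemma 1.** *Let $\omega$ be a Morse form. There is a union $U$ of balls about its zeros such that, for each closed form $\omega'$ sufficiently near $\omega$, there is a diffeomorphism $\varphi$ with $\varphi^*\omega'=\omega$ on $U$. It depends continuously on $\omega'$ and is the identity when $\omega'=\omega$.*

**Proposition 1.** *The set $\mathcal T$ is open in $\mathcal F$, and the Hodge map $\mathcal A\to\mathcal T$ is a homotopy equivalence.*

*Proof.* Let $\omega\in\mathcal T$. Choose $A$ with $\omega=\omega_A$ and put $Y=A\omega$. Suppose that $\eta$ is a closed form near $\omega$ which equals $\omega$ on a fixed neighborhood $U$ of the zeros. Then $\eta(Y)>0$ away from the zeros, and we may set
$$A'=A-\frac{A\eta\otimes A\eta}{\eta(A\eta)}+\frac{Y\otimes Y}{\eta(Y)} .\tag{1}$$
This equals $A$ on $U$, so it extends smoothly over the zeros. It is positive definite by the Cauchy–Schwarz inequality. Since $A'\eta=Y$, the form $\eta$ is harmonic for $A'$.

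For any $\omega'\in\mathcal F$ near $\omega$, apply this to $\eta=\varphi^*\omega'$ from Lemma 1, and push the resulting metric forward by $\varphi$. This shows that $\mathcal T$ is open and that the Hodge map has continuous local sections. Its fibers are convex and $\mathcal T$ is metrizable, so a partition of unity gives a global section. The linear homotopy in the fibers retracts $\mathcal A$ onto the image of that section. ∎

## Passing to a conformal class

**5.** A *relative period* of a Morse form is its integral along a path joining two zeros. During a deformation through cohomologous Morse forms we let the ends of the path follow the zeros. Isotopies do not change relative periods. A deformation $\omega+dk_t$ changes them little if $k_t$ is uniformly small and the zeros move little.

In Sections 5–7, $D$ is a closed disc of any dimension, possibly a point.

**Proposition 2.** *Let $A_s$, $s\in D$, be a smooth family in $\mathcal A$, and let $\delta>0$. The family can be deformed in $\mathcal A$ to a family of scalar conductivities, so that all relative periods of the harmonic forms change by less than $\delta$ throughout. If $A_s$ is scalar for $s$ near $\partial D$, the deformation may be taken constant on $\partial D$.*

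**6.** The main step removes one rank one term from the metric.

**Lemma 2.** *Consider a smooth family in $\mathcal A$, parametrized by $D$, of the form*
$$A=\kappa\,(G+a^2dy^2)^{-1}.$$
*Here the metric $G$ and the functions $\kappa>0$ and $a$ depend smoothly on $s\in D$, and $y$ is a smooth function on $M$. Suppose that $S=\operatorname{supp}a\subset D\times M$ contains no zero of $\omega_A$ and no zero of $dy$.*

*Then $A$ can be deformed in $\mathcal A$ to a smooth family of pointwise multiples of $G^{-1}$. The deformation is constant outside $S$, and it changes the zeros and the relative periods as little as we wish.*

*Proof.* (a) *The laminate.* For $t\in[0,1]$ put
$$G_t=G+(1-t^2)a^2dy^2,\qquad B=\kappa G_t^{-1},\qquad b=ta\,|dy|_{G_t}.$$
Define $\sigma(x,\theta)>0$, for $\theta\in\mathbb R/2\pi\mathbb Z$, by
$$1/\sigma=1+b^2+b\sqrt{2+b^2}\,\cos\theta .$$
Angle brackets will denote the mean over $\theta$. We have $\langle\sigma\rangle=1$ and $\langle1/\sigma\rangle=1+b^2$. The deformation is
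$$A^\varepsilon(x)=\sigma\big(x,y(x)/\varepsilon\big)\,B(x),\qquad 0\le t\le1,$$
for a small fixed $\varepsilon>0$. It equals $A$ when $t=0$ and outside $S$, and it is a multiple of $G^{-1}$ when $t=1$. We must locate the zeros of its harmonic form.

We suppress $(s,t)$ from the notation. All objects below are smooth in $(s,t)$, and all estimates are uniform in $(s,t)$. Write $\omega=\omega_A$.

Where $dy\neq0$, split a covector $G_t$-orthogonally as $\eta=\eta^\perp+\lambda\,dy$. Since $A=\kappa(G_t+t^2a^2dy^2)^{-1}$, we have
$$A\eta=B\eta^\perp+\frac{\lambda}{1+b^2}\,B\,dy .\tag{2}$$

(b) *The cell problem.* Let $\eta(x,\theta)$ be a 1-form and $r(x,\theta)$ a function. Assume that, outside $S$, $\eta$ is independent of $\theta$ and $r=0$. Then there is a unique smooth function $v(x,\theta)$, vanishing outside $S$, such that $\langle v\rangle=0$ and
$$dy\big(\sigma B(\eta+v\,dy)\big)-r\quad\text{is independent of }\theta .$$
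Indeed, near $S$ the condition says
$$v=\frac{(r+c)/\sigma-dy(B\eta)}{dy(B\,dy)},$$
and $\langle v\rangle=0$ determines $c=c(x)$. This expression vanishes outside $S$, because $\sigma=1$ there. The solution is linear in $(\eta,r)$. If $r=0$ and $\eta$ is independent of $\theta$, then, using (2),
$$\eta+v\,dy=\eta^\perp+\frac{\lambda}{(1+b^2)\sigma}\,dy\quad\text{on }S,\qquad \big\langle\sigma B(\eta+v\,dy)\big\rangle=A\eta\quad\text{on }M.\tag{3}$$

(c) *The expansion.* We use the two-scale method [BLP]. On objects depending on $(x,\theta)$, the operators $d$ and $\operatorname{div}$ act on $x$ alone. After substituting $\theta=y/\varepsilon$, the differential of a function $u$ becomes $du+\varepsilon^{-1}\partial_\theta u\,dy$, and the divergence of a field $J$ becomes $\operatorname{div}J+\varepsilon^{-1}\partial_\theta\,dy(J)$.

We seek functions $u_i=\bar u_i(x)+\tilde u_i(x,\theta)$, $i\ge1$, with $\langle\tilde u_i\rangle=0$ and $\tilde u_i=0$ outside $S$. Put
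$$\beta_0=\omega+\partial_\theta\tilde u_1\,dy,\qquad \beta_i=du_i+\partial_\theta\tilde u_{i+1}\,dy\quad(i\ge1),$$
and $J_i=\sigma B\beta_i$, $J_{-1}=0$. We require, for all $i\ge0$,
$$\partial_\theta\,dy(J_i)+\operatorname{div}J_{i-1}=0,\qquad \operatorname{div}\langle J_i\rangle=0 .\tag{4}$$

For $i=0$, take $\partial_\theta\tilde u_1=v$ from (b), with $\eta=\omega$ and $r=0$. By (3), $\langle J_0\rangle=A\omega$, which is divergence free.

Suppose that $\tilde u_i$ and $J_{i-1}$ have been found. The function $\operatorname{div}J_{i-1}$ has mean zero. Outside $S$ it is independent of $\theta$, so it vanishes there. Let $r$ be the $\theta$-primitive of $-\operatorname{div}J_{i-1}$ with mean zero. For any choice of $\bar u_i$, apply (b) with $\eta=d\bar u_i+d\tilde u_i$, and set $\partial_\theta\tilde u_{i+1}=v$. This gives the first equation in (4). By linearity and (3),
$$\langle J_i\rangle=A\,d\bar u_i+Y_i,$$
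where $Y_i$ does not depend on $\bar u_i$. The second equation in (4) is therefore $\operatorname{div}(A\,d\bar u_i)=-\operatorname{div}Y_i$. It has a unique solution with integral zero on the closed manifold $M$. This completes the induction.

(d) *The error.* Put $\nu=n+3$ and
$$k^\varepsilon=\Big(\sum_{i=1}^{\nu}\varepsilon^iu_i+\varepsilon^{\nu+1}\tilde u_{\nu+1}\Big)\Big|_{\theta=y/\varepsilon}.$$
Then $\omega+dk^\varepsilon=\sum_{i=0}^\nu\varepsilon^i\beta_i+\varepsilon^{\nu+1}d\tilde u_{\nu+1}$ at $\theta=y/\varepsilon$. By (4), the function $R=\operatorname{div}\big(A^\varepsilon(\omega+dk^\varepsilon)\big)$ satisfies $\|R\|_{C^j}=O(\varepsilon^{\nu-j})$ for each $j$.

The harmonic form of $A^\varepsilon$ is $\omega+dk^\varepsilon+dw$, where $\operatorname{div}(A^\varepsilon dw)=-R$ and $\int w=0$. The conductivities $A^\varepsilon$ are uniformly elliptic, so the energy and Poincaré inequalities give $\|w\|_{L^2}=O(\varepsilon^\nu)$. On a ball of radius $\varepsilon$, rescaled to unit size, the coefficients have uniformly bounded derivatives of each order. Interior elliptic estimates on such balls give
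$$\|w\|_{C^2(M)}=O(\varepsilon^{\nu-2-n/2})=O(\varepsilon).$$

(e) *The zeros.* We have shown that the harmonic form of $A^\varepsilon$ differs from $\omega$ by the differential of a function of size $O(\varepsilon)$. It equals $\beta_0(x,y/\varepsilon)+O(\varepsilon)$ uniformly on $M$. Outside $S$, where all the $\tilde u_i$ vanish, it equals $\omega+O(\varepsilon)$ in the $C^1$ norm.

By (3), $\beta_0$ is obtained from $\omega$ by multiplying one component by a positive number. So it is bounded away from zero on the compact set $S$. For small $\varepsilon$, the harmonic form therefore has exactly one zero near each zero of $\omega$, this zero is nondegenerate, and there are no others. The zeros and the relative periods change by $O(\varepsilon)$. ∎

**7.** *Proof of Proposition 2.* We make a finite sequence of deformations, each changing the relative periods as little as we wish. The zeros $z=z(s)$ depend smoothly on $s$.

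*Step 1: making $A$ scalar at the zeros.* At each zero $z$, let $\Theta$ be the trace-free part of $\log A(z)$. In $g$-normal coordinates $x$ at $z$, take the vector field $-\frac12\Theta x$, cut off in a small ball of fixed radius. Push the metrics forward by the flow of the sum of these fields.

At time one the derivative of the flow at $z$ is $e^{-\Theta/2}$, which has determinant one. So $A(z)$ is replaced by the scalar $e^{-\Theta/2}A(z)e^{-\Theta/2}$. The harmonic forms change by an isotopy, and nothing changes for those $s$ for which $A_s$ is scalar.

*Step 2: making $A$ scalar near the zeros.* Let $B=\frac1n(\operatorname{tr}A)\,\mathrm{Id}$. Take a standard cutoff $\chi_r$, equal to $1$ within distance $r$ of the zeros and to $0$ beyond distance $2r$. Put
$$A^r=A+t\chi_r(B-A),\qquad 0\le t\le1 .$$
Its harmonic form is $\omega_A+dw$, where $\int w=0$ and
$$\operatorname{div}(A^r dw)=-\operatorname{div}E,\qquad E=t\chi_r(B-A)\,\omega_A .$$
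Both $B-A$ and $\omega_A$ vanish at the zeros. Hence
$$\|E\|_{C^j}=O(r^{2-j})\ \ (j\le2),\qquad \|A^r\|_{C^1}=O(1),\qquad \|A^r\|_{C^2}=O(r^{-1}).$$

The energy estimate and the Schauder estimate in divergence form [GT, Ch. 8] give
$$\|w\|_{C^{1,1/2}}\le C\|E\|_{C^{0,1/2}}=O(r^{3/2}).$$
Now write the equation as $\operatorname{tr}(A^r\nabla^2w)=-\operatorname{div}E-dw(\operatorname{div}A^r)$. In $C^{0,1/2}$ the right side is $O(r^{1/2})+O(r^{3/2}r^{-1/2})$. The Schauder estimate in nondivergence form [GT, Ch. 6] gives $\|w\|_{C^{2,1/2}}=O(r^{1/2})$.

For small $r$ the deformation therefore stays in $\mathcal A$, and the zeros and relative periods change by $O(r^{3/2})$. At $t=1$ the new zeros lie inside the balls of radius $r$, where the conductivity is scalar. Again scalar members of the family are unchanged.

*Step 3: Nash's decomposition.* Let $C\subset D\times M$ be the compact set of all zeros, together with $\partial D\times M$ in the relative case. Now $A$ is scalar on an open set $\Omega\supset C$. Choose a smooth function $\rho$ on $D\times M$, equal to $0$ near $C$ and to $1$ outside $\Omega$.

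Let $G$ be the metric $nA^{-1}/\operatorname{tr}(A^{-1})$, so that $G=g$ on $\Omega$. For a large constant $\Lambda$, the form $Q=\Lambda G+G-g$ is positive definite, and
$$(1+\Lambda\rho^2)\,G=g+\rho^2Q .$$

At each point of $D\times M$, the form $Q$ is a combination, with positive coefficients, of squares of covectors, these squares forming a basis of the symmetric forms. (Any positive definite form is equivalent to $\sum e_i^2+\sum_{i<j}(e_i+e_j)^2$.) Extend the covectors to differentials of functions on $M$. The coefficients remain positive nearby. Patching with functions whose squares sum to one, we obtain
$$Q=\sum_{j=1}^mb_j^2\,dy_j^2,$$
with $b_j$ smooth on $D\times M$ and $dy_j\ne0$ on $\operatorname{supp}b_j$.

Put $a_j=\rho b_j$ and $G_j=g+\sum_{i\le j}a_i^2dy_i^2$. Then $A$ is a pointwise multiple of $G_m^{-1}$. Apply Lemma 2 successively for $j=m,\dots,1$, passing from multiples of $G_j^{-1}$ to multiples of $G_{j-1}^{-1}$. At each stage we move the zeros so little that they stay outside $\operatorname{supp}\rho$. Since $G_0=g$, the final family is scalar. ∎

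## Moving the critical values

**8.** A *gradient* of $\omega\in\mathcal F$ is a vector field $X$ such that $\omega(X)>0$ away from the zeros, and $X=B\omega$ near the zeros for some conductivity $B$. The gradients of $\omega$ form a convex set. Each zero $z$ is hyperbolic for $X$. Its stable manifold $W^s(z)$ has dimension $\operatorname{ind}z$, and its unstable manifold $W^u(z)$ has dimension $n-\operatorname{ind}z$.

The *length* of a piece of trajectory is the integral of $\omega$ over it. A half-trajectory of finite length converges to a zero. A *connection* from $z$ to $z'$ is a nonconstant trajectory in $W^u(z)\cap W^s(z')$. A *chain* is a finite sequence of connections, each starting where the previous one ends.

Call a function $h$ *admissible* for $(\omega,X)$ if it is locally constant near the zeros and $(\omega+dh)(X)>0$ away from them. Admissible functions form a convex set containing the constants. If $h$ is admissible, then $\omega+dh\in\mathcal F$ has the same zeros as $\omega$, and $X$ is a gradient for it.

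Let $L>0$. A path $\gamma:[0,1]\to M$ is *$L$-positive* if there is a smooth function $c$ with $c'>0$ and
$$\Big|\int_0^t\gamma^*\omega-c(t)\Big|<L\quad\text{for all }t.$$
We call $\omega$ *$L$-transitive* if any two points which are not zeros are joined by such a path. A transitive form is $L$-transitive for every $L>0$. Every form is $L$-transitive when $L>\operatorname{diam}M\cdot\max|\omega|$: take a shortest geodesic and a function $c$ close to zero.

**Lemma 3.** *Let $\omega\in\mathcal F$ be $L$-transitive and let $h$ be admissible for $(\omega,X)$. Suppose that $h\le-L$ at the zeros of index $1$ and $h\ge L$ at the zeros of index $n-1$. Then $\omega'=\omega+dh$ is transitive.*

*Proof.* Let $E$ be the union of the $W^u(z)$ with $\operatorname{ind}z\ge2$ and the $W^s(z)$ with $\operatorname{ind}z\le n-2$. It is invariant, contains the zeros, and is a countable union of submanifolds of codimension at least two. On the universal cover write $\omega=df$ and $f'=f+h$.

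Consider a point $x$ of the cover which does not lie over $E$. Backwards along its trajectory, either $f'\to-\infty$, or we converge to a zero $z$ of index $1$, where $f'(z)<f(x)-L$. The forward direction is symmetric. Hence *$f'$ takes each value in $[f(x)-L,f(x)+L]$ exactly once on the trajectory of $x$*, and it does so with positive derivative.

We want an $\omega'$-positive path from $x$ to $y$, where neither point is a zero. Since there are no centers, all the stable and unstable manifolds have measure zero. Using short $\omega'$-positive paths, we may assume that $x$ and $y$ lie on none of them. Choose $x_1$ far along the forward trajectory of $x$, and $y_1$ far along the backward trajectory of $y$, so that on the lifted trajectories
$$f(x_1)-L>f'(x),\qquad f(y_1)+L<f'(y).$$

Join $x_1$ to $y_1$ by an $L$-positive path $\gamma$. After a small perturbation with fixed ends it misses $E$. Lift it to the cover, and choose $c$ with $c'>0$ and $|f\circ\gamma-c|<L$. Slide each point $\gamma(t)$ along its trajectory to the point where $f'=c(t)$. By the implicit function theorem the result is a smooth path, and it is $\omega'$-positive.

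By the displayed inequalities, this path begins on the forward trajectory of $x$ and ends on the backward trajectory of $y$. Add these two pieces of trajectory and smooth the corners. ∎

The next lemma is the usual rearrangement of critical values [M, §4].

**Lemma 4.** *Suppose that every nonconstant trajectory in $W^s(z)$ has length greater than $\ell$, and let $0<c<\ell$. There is an admissible function equal to $-c$ near $z$ and to $0$ near the other zeros.*

*Proof.* The points of $W^s(z)$ within length $\ell$ of $z$ form a compact embedded disc $\Delta$ containing no other zero. Near $\Delta$ write $\omega=df$, with $f(z)=0$. Take a thin tubular neighborhood $V$ of $\partial\Delta$ in $\{f=-\ell\}$ and a small $\eta>0$. Let $W$ consist of the trajectory segments which start in $V$ and lie in $\{f\le\eta\}$, together with the local unstable disc of $z$ up to the level $\eta$. This is a thin neighborhood of $\Delta\setminus\partial\Delta$.

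Take $\mu:V\to[0,1]$ with compact support and equal to $1$ near $\partial\Delta$. Extend it smoothly to $W$, constant along trajectories and equal to $1$ on the unstable disc. Choose $\phi:[-\ell,\eta]\to[-c,0]$ which vanishes near both ends, equals $-c$ near $0$, and has $\phi'>-1$. Then $h=\mu\,\phi(f)$, extended by zero, is admissible, because $X(f+h)=(1+\mu\phi'(f))\,Xf$. ∎

**9.** Call a gradient *unobstructed* if it has no chain from a zero of index $n-1$ to a zero of index $1$.

**Lemma 5.** *Let $\omega_s$ be a smooth family in $\mathcal F$, parametrized by a compact manifold of dimension $k\le n-2$. Any smooth family of gradients has an arbitrarily small perturbation all of whose members are unobstructed.*

*Proof.* After deleting loops, it suffices to exclude chains through distinct zeros $z_0,\dots,z_m$, where $m\ge1$, $\operatorname{ind}z_0=n-1$ and $\operatorname{ind}z_m=1$. The connections in such a chain are distinct, and their closures are compact arcs. On each one we can choose a small flow box which it crosses once and which the others miss. Perturbations of $X$ in these boxes displace the $m$ trajectories independently, in arbitrary transverse directions.

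By the usual Sard–Baire argument, for a generic family the pairs consisting of a parameter and such a chain form a manifold of the expected dimension
$$k+\sum_{i=1}^m(\operatorname{ind}z_i-\operatorname{ind}z_{i-1}-1)=k-(n-2)-m .$$
This number is negative. ∎

**Proposition 3.** *Let $\omega_s\in\mathcal F$ be a smooth compact family with unobstructed gradients $X_s$. There is a smooth family of admissible functions $h_s$ such that every $\omega_s+dh_s$ is transitive. Whenever $\omega_s$ is transitive, so is $\omega_s+t\,dh_s$ for all $t\in[0,1]$.*

*Proof.* Choose $L$ so that all the $\omega_s$ are $L$-transitive. First fix $s$. Let $Z_-$ consist of the zeros of index $1$ and of all zeros from which a chain leads to one of them. It contains no zero of index $n-1$. A connection which ends in $Z_-$ also starts in $Z_-$.

Choose $\ell>0$ smaller than the length of every connection, and $c<\ell$ such that $2L/c$ is a positive integer. Use Lemma 4 to lower the zeros of $Z_-$ by $c$, one after another. This is possible because the connections ending at a zero are not shortened before its turn comes, while the other trajectories ending there have infinite length. After the whole round no connection is shorter than it was at the start, so the round can be repeated.

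After $2L/c$ rounds, add the constant $L$. We obtain an admissible function which equals $-L$ near the zeros of index $1$ and $L$ near those of index $n-1$.

The same function has these properties for all nearby parameters. Indeed, it is locally constant near the zeros, and elsewhere positivity persists by compactness. The properties are convex, so a partition of unity in $s$ gives the family $h_s$.

Lemma 3 shows that $\omega_s+dh_s$ is transitive. If $\omega_s$ is transitive and $0<t\le1$, apply Lemma 3 to $th_s$, with $tL$ in place of $L$. ∎

## Proof of Theorems 1 and 3

**10.** A map $(D^k,\partial D^k)\to(\mathcal A,\mathcal H)$ is homotopic, as a map of pairs, to a smooth family which is scalar near $\partial D^k$. Proposition 2 deforms it into $\mathcal H$. Hence $\mathcal H\subset\mathcal A$ is a weak homotopy equivalence. By Proposition 1, so is $\mathcal H\to\mathcal T$.

Now take a map $(D^k,\partial D^k)\to(\mathcal F,\mathcal T)$ with $k\le n-2$. Since $\mathcal T$ is open, we may assume that it is smooth. Lemma 5 provides unobstructed gradients, and Proposition 3 deforms the map into $\mathcal T$ through maps of pairs. Hence $\mathcal T\subset\mathcal F$ is $(n-2)$-connected. This proves Theorem 3.

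An exact Morse form has a center, so the class $[\omega]$ in Theorem 1 is nonzero. Theorem 1 is then the surjectivity of $\pi_0\mathcal H\to\pi_0\mathcal F$. ∎

## Proof of Theorem 2

**11.** Necessity follows from Calabi's theorem. Conversely, let $\omega$ be transitive. Proposition 2 changes the relative periods slightly, and we must correct for this.

Let $z_0,\dots,z_m$ be the zeros of $\omega$; if there are none, take $m=0$. For $1\le i\le m$, choose a function $\chi_i$ equal to $1$ near $z_i$ and to $0$ near the other zeros. Let $D=[-\delta,\delta]^m$ with $\delta$ small, and put
$$\omega_c=\omega+\sum_{i=1}^m c_i\,d\chi_i .$$
For $c$ in a small disc containing $D$, formula (1) gives a smooth family of conductivities for which these forms are harmonic. Apply Proposition 2 to this family. We obtain Morse forms $\omega_{c,t}$, with $\omega_{c,0}=\omega_c$, such that each $\omega_{c,1}$ is harmonic for a metric conformal to $g$.

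Let $P_i(c,t)$ be the change in the relative period from $z_0$ to $z_i$, as we pass from $\omega$ to $\omega_{c,t}$. Then $P(c,0)=c$ and $|P_i(c,t)-c_i|<\delta$. Thus $\Psi(c,t)=c-P(c,t)$ is a continuous map $D\times[0,1]\to D$.

Browder's theorem [B] states that, for any such map, the set $\{\Psi(c,t)=c\}$ has a connected subset $\Gamma$ meeting both $D\times\{0\}$ and $D\times\{1\}$. On $\Gamma$ we have $P=0$. In particular $(0,0)\in\Gamma$. It remains to show that the isotopy class of $\omega_{c,t}$ is locally constant on $\Gamma$.

Fix a point of $\Gamma$, with form $\omega'$, and let $\omega''$ correspond to a sufficiently near point of $\Gamma$. By Lemma 1, a diffeomorphism close to the identity pulls $\omega''$ back to $\omega'+dk$. Here $k$ is $C^1$-small, and is constant on each ball of a fixed neighborhood $U$ of the zeros. Since the relative periods agree, these constants are equal, and we may take $k=0$ on $U$.

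The forms $\eta_\tau=\omega'+\tau\,dk$, $0\le\tau\le1$, have no zeros outside $U$. We finish with Moser's method [Mo]. The vector field $-k\,\eta_\tau/|\eta_\tau|^2$, extended by zero over $U$, generates an isotopy $\psi_\tau$ with $\psi_\tau^*\eta_\tau=\omega'$. ∎

## Examples

**12.** We prove Theorem 4. By Theorem 3, it suffices to find a map $(D^{n-1},\partial D^{n-1})\to(\mathcal F,\mathcal T)$ which cannot be deformed into $\mathcal T$.

The starting form is a higher dimensional version of construction B of [FKL, §12]. On $M_1$ and $M_2$ take the integral forms given by the fibrations. Create a cancelling pair of zeros of indices $n-1,n$ on $M_1$, and a pair of indices $0,1$ on $M_2$. Remove small balls, bounded by level spheres, about the two centers, and glue along the spheres.

We obtain a form $\omega_0$ on $M=M_1\#M_2$ in an integral class $\xi$. It has exactly two zeros, $p$ of index $n-1$ and $q$ of index $1$, and the gluing sphere is a leaf separating them. All forms below lie in the component of $\omega_0$ in $\mathcal F$, and we use the same names for their zeros.

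A *neck of height $\ell>0$* for $\omega$ is a continuous function $u:M\to[0,\ell]$ such that:

- $u(p)=0$ and $u(q)=\ell$;
- the set $N=\{0<u<\ell\}$ is connected;
- $u$ is smooth on $N$, with $du=\omega$.

Then $u:N\to(0,\ell)$ is a proper submersion, so its levels are compact connected leaves. The function $u$ is Lipschitz with constant $\max|\omega|$, and it does not decrease along positive paths. Hence *a form with a neck is not transitive*.

Every connection from $p$ to $q$ has length at least $\ell$. We call the connection a *bridge* if its length equals the height of some neck. In that case it lies in $N$.

**Lemma 6.** *Let $\Sigma$ be a compact connected regular leaf separating $p$ from $q$, with positive paths crossing it from the side of $p$ to the side of $q$. Among the necks having $\Sigma$ as a level there is one of greatest height $\ell$. Every connection from $p$ to $q$ has length in $\ell+\mathbb Z$.*

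*Proof.* Flow $\Sigma$ along $X/\omega(X)$, for the maximal time interval $(-b,a)$ on which the flow exists at all points of $\Sigma$. No trajectory returns to $\Sigma$, so this sweeps out an embedded band $N=\Sigma\times(-b,a)$.

Let $u$ be $b$ plus the flow time on $N$. Any compact part of the band separates $M$ and has height at most $\operatorname{diam}M\cdot\max|\omega|$, so $\ell=a+b$ is finite. Extend $u$ by $0$ and $\ell$ on the two sides. This is a neck, and any neck having $\Sigma$ as a level has its band inside $N$.

By maximality and the compactness of $\Sigma$, some trajectory from $\Sigma$ converges to $q$ after length $a$, and some backward trajectory converges to $p$ after length $b$. Joining them inside $\Sigma$ gives a path from $p$ to $q$ with integral $\ell$. The last assertion follows because $\xi$ is integral. ∎

**Lemma 7.** *In a smooth compact family of pairs $(\omega,X)$, the bridges form a compact open subset of the space of connections from $p$ to $q$.*

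*Proof. Openness.* Let $\gamma$ be a bridge, with neck $u$ of height $\ell$. Let $\gamma'$ be a nearby connection for a nearby form $\omega'=\omega+dk$, with $k$ small. The level $\{u+k=\ell/2\}$ is a leaf of $\omega'$ as in Lemma 6. Its maximal neck has height $\ell'\ge\ell-o(1)$, since $u+k$ is a proper submersion over all but the ends of $(0,\ell)$.

The length of $\gamma'$ is $\ell+o(1)$. It is at least $\ell'$, and it is congruent to $\ell'$ modulo $\mathbb Z$. So it equals $\ell'$.

*Compactness.* Let $\gamma_j$ be bridges, with necks $u_j$ of heights $\ell_j$, for parameters converging to a limit $(\omega,X)$. The $u_j$ are uniformly Lipschitz, so the $\ell_j$ are bounded above. They are bounded away from zero, since $\gamma_j$ must leave a fixed ball about $p$. Passing to a subsequence, we have $\ell_j\to\ell>0$ and $u_j\to u$ uniformly, and $\gamma_j$ converges to a chain from $p$ to $q$ of total length $\ell$.

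On $\{0<u<\ell\}$ the convergence of $u_j$ is locally smooth, and $du=\omega$. The level $\{u=\ell/2\}$ is diffeomorphic to $\{u_j=\ell/2\}$ for large $j$, so it is connected. Thus $u$ is a neck. It increases by $\ell$ along the limiting chain, whose length is $\ell$. So, apart from its ends, the chain lies in $\{0<u<\ell\}$, which contains no zeros. The chain is therefore a single bridge. ∎

*Proof of Theorem 4.* Choose a gradient of $\omega_0$. Let $u$ be the maximal neck through the gluing sphere, with height $\ell$ and band $N$, and let $\Sigma=\{u=\ell/2\}$.

Every connection from $p$ to $q$ crosses $\Sigma$. If it is a bridge, its neck has $\Sigma$ as a level, and so has height at most $\ell$. Hence, for any gradient of $\omega_0$, the bridges are exactly the connections lying in $N$.

The manifold $W^u(p)$ is one-dimensional. Its branches which run to $\Sigma$ inside $N$ meet $\Sigma$ in a set $\Sigma_p$ of one or two points. Define $\Sigma_q$ in the same way from $W^s(q)$.

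Since $\Sigma$ is connected and has dimension $n-1\ge2$, there is a smooth family $\psi_s$, $s\in D^{n-1}$, of diffeomorphisms of $\Sigma$ isotopic to the identity, with the following property. The set $\psi_s(\Sigma_p)$ meets $\Sigma_q$ only for $s=0$; it does so in a single point, and transversely with respect to $s$. Realize $\psi_s$ by adding to the gradient a field tangent to the leaves, supported in a thin collar of $\Sigma$. The resulting family $(\omega_0,X_s)$ has exactly one bridge, and this bridge is transverse.

By Lemma 5, a small perturbation makes $X_s$ unobstructed for $s\in\partial D^{n-1}$. By Lemma 7 and transversality, there is still exactly one bridge. Apply Proposition 3 over $\partial D^{n-1}$, and attach the homotopy $(\omega_0+t\,dh_s,X_s)$ to the disc as a collar. Over the collar there are no connections from $p$ to $q$. We now have a map $(D^{n-1},\partial D^{n-1})\to(\mathcal F,\mathcal T)$, equipped with gradients, which has exactly one bridge.

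Suppose that it could be deformed into $\mathcal T$ through maps of pairs. We may take the deformation to be a smooth family over $D^{n-1}\times[0,1]$. Extend the gradients over this family by convexity, and put them in general position as in the proof of Lemma 5, keeping them fixed over $D^{n-1}\times\{0\}$. By Lemma 7, the bridges then form a compact manifold of dimension
$$n+(\operatorname{ind}q-\operatorname{ind}p-1)=1 .$$
Its boundary consists of the bridges over the boundary of the parameter space. Transitive forms have no bridges, so this boundary is a single point. This is impossible. ∎

**13. Final remarks.**

(1) The assumption $n\ge3$ is necessary. On a surface the harmonic representative of a class is conformally invariant, and it may have a degenerate zero.

(2) The isotopy in Theorem 2 cannot be omitted. If $\operatorname{div}(\sigma\omega)=0$ with $\sigma$ scalar, the Hessian of $\omega$ at each zero must have $g$-trace zero.

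(3) Our results concern one cohomology class at a time. Given Morse forms without centers in several linearly independent classes, we do not know whether a single metric realizes the Morse numbers of all of them. The answer does not depend on prescribing a conformal class. Indeed, when $D$ is a point, the proof of Proposition 2 applies to finitely many classes at once, using the union of their zero sets.

## References

[ABD] G. S. Alberti, G. Bal, M. Di Cristo, *Critical points for elliptic equations with prescribed boundary conditions*, arXiv:1611.06989.

[BLP] A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.

[BMT] M. Briane, G. W. Milton, A. Treibergs, *Which electric fields are realizable in conducting materials?*, arXiv:1301.1613.

[B] F. E. Browder, *On continuity of fixed points under deformations of continuous mappings*, Summa Brasil. Math. 4 (1960), 183–191.

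[C] E. Calabi, *An intrinsic characterization of harmonic one-forms*, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969.

[CHY] J. Chen, S. He, D. Yan, *Calabi surgery for $\mathbb Z/2$ harmonic 1-forms*, arXiv:2607.24281.

[EPS] A. Enciso, D. Peralta-Salas, S. Steinerberger, *Prescribing the nodal set of the first eigenfunction in each conformal class*, arXiv:1503.05105.

[F] M. Farber, *Exactness of the Novikov inequalities*, Funct. Anal. Appl. 19 (1985), 40–48.

[FKL] M. Farber, G. Katz, J. Levine, *Morse theory of harmonic forms*, Topology 37 (1998), 469–483.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] K. Honda, *A note on Morse theory of harmonic 1-forms*, Topology 38 (1999), 223–233.

[L] J. Latschev, *Closed forms transverse to singular foliations*, Manuscripta Math. 121 (2006), 293–315.

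[MS] A. Marino, S. Spagnolo, *Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$*, Ann. Scuola Norm. Sup. Pisa 23 (1969), 657–673.

[M] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton Univ. Press, 1965.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.

[V] E. Volkov, *Characterization of intrinsically harmonic forms*, J. Topology 1 (2008), 643–650.
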